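\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.0cm]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\FF{\mathcal{F}}
\def\WW{\mathcal{W}}
\def\diam{\operatorname{diam}}
\def\re{\operatorname{Re}}
\newcommand{\ep}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\begin{abstract}
We study connected, locally connected Smale spaces whose local product structure lifts to a global product on a covering space. Suppose the stable foliation of such a system can be completed to an invariant flag of topological foliations. We prove that the system is then conjugate to a hyperbolic affine automorphism of an infra-nilmanifold. Nothing is assumed about the fundamental group, the rates of expansion, or the growth of the holonomy. Without a flag, we show that the same conclusion is equivalent to the local compactness of certain quotients of the unstable sets. Both results apply to Anosov diffeomorphisms with global product structure.
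\end{abstract}

\title{Flags and global product structure for Smale spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Ruelle's Smale spaces \cite{Rue} range from the shifts of finite type, which are totally disconnected, to the Anosov diffeomorphisms. For shifts, questions of classification can be phrased in terms of integer matrices. Deeley, Killough and Whittaker \cite{DKW} used correspondences to carry the resulting equivalence relations over to all Smale spaces. They found that these relations detect the topology of the stable and unstable sets. This paper concerns the opposite end of the range, where the space is connected and locally connected. There one expects the topology to force a complete classification. Call a Smale space \emph{algebraic} if it is conjugate to a hyperbolic affine automorphism of an infra-nilmanifold. Every known connected, locally connected Smale space is algebraic. Whether there are others is open \cite[Question 1]{Nek}, and for Anosov diffeomorphisms the problem goes back to Smale \cite{Sma}.

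The classical results in this direction \cite{Fra,New,Man,BM} involve two steps. One shows that the local product structure lifts to a global product $S\times U$ on a covering space, called a \emph{splitting} or a \emph{global product structure}. One then recognizes the algebraic model. The second step is itself open, and the published general criteria ask for control of growth. Hammerlindl \cite{Ham} assumes a polynomial bound on the global bracket, and remarks that it is unclear whether global product structure alone suffices. Nekrashevych \cite{Nek} assumes that the deck group is virtually nilpotent.

Our goal is to carry out the second step without any such control. A \emph{complete flag} is a chain of invariant topological foliations which starts with the stable foliation, ends with the whole space, and gains one dimension at a time; see Definition \ref{def:flag}.

\begin{thm}\label{thm:flag}
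A connected, locally connected Smale space with a splitting and a complete flag is algebraic.
\end{thm}

\begin{cor}\label{cor:anosov}
Let $\varphi$ be an Anosov diffeomorphism of a closed connected manifold, with global product structure. Suppose that $E^u=E_1\oplus\cdots\oplus E_k$ is a sum of continuous invariant line bundles. Suppose also that the bundles $E^s\oplus E_1\oplus\cdots\oplus E_i$, for $0\le i\le k$, are tangent to nested invariant foliations. Then $\varphi$ is algebraic.
\end{cor}

The case $k=1$ is the setting of Franks \cite{Fra}. For larger $k$ the expansion along each $E_i$ may vary arbitrarily from orbit to orbit. The stable bundle is unrestricted, and the foliations are only transversely continuous. The conclusion cannot be improved from infra-nilmanifolds to flat manifolds. Indeed, every hyperbolic nilmanifold automorphism with real unstable eigenvalues has a complete flag: start with the stable subalgebra and repeatedly adjoin an eigenvector from its normalizer.

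A flag gives invariant equivalence relations on the unstable factor $U$. We call an arbitrary closed invariant equivalence relation on $U$ a \emph{congruence}. A congruence is \emph{Lipschitz} if some nonconstant Lipschitz function, for one of the natural metrics on $U$, is constant on its classes. Maximal Lipschitz congruences always exist. Our second theorem shows that local compactness of their quotients is all that is missing in general. Subsystems and finite covers are defined in Section \ref{sec:split}.

\begin{thm}\label{thm:general}
For a connected, locally connected Smale space with a splitting, the following are equivalent.
\begin{enumerate}
\item It is algebraic.
\item Every nontrivial subsystem has a finite cover with a maximal Lipschitz congruence whose quotient is locally compact and Hausdorff.
\end{enumerate}
\end{thm}

We do not prove that (2) always holds, so the question of whether a splitting alone suffices remains open.

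The main idea is to compare two extremal leaves. We find a stable leaf along which one pair of classes stays at bounded distance. We also use an unstable leaf on which small balls have uniformly small image in the quotient. In a global product, every translate of the first leaf meets the second. This bounds the distortion of the whole deck group, although no bound on the holonomy is assumed.

Several ingredients are borrowed. The extremal leaves are modelled on maximizing orbits in ergodic optimization \cite{Bou} and on Barabanov's extremal norms \cite{Bar}. They are found by the point selection argument familiar from bubbling analysis \cite{HV}. The use of H\"older's theorem and the map to a torus come from Franks \cite{Fra}. The passage from an isometry group to a Lie group follows Gromov \cite{Gro}, and the use of local fields follows Tits \cite{Tit}.

The paper is organized as follows. Section \ref{sec:prelim} introduces split systems and congruences. Section \ref{sec:open} contains the comparison of extremal leaves. Section \ref{sec:lie} shows that an invariant pseudometric on $U$ gives a finite cover with positive first Betti number. Section \ref{sec:fibre} shows that such a cover maps onto a torus with connected fibres of smaller entropy. The theorems are proved by induction in Section \ref{sec:class}, and Section \ref{sec:outlook} describes what remains open.

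\section{Preliminaries}\label{sec:prelim}

\subsection{Smale spaces and splittings}

We follow \cite{Put} for the basic theory. Throughout, $(X,\varphi)$ is a connected, locally connected Smale space with more than one point. Its stable and unstable sets carry their leaf topologies, in which they are connected and locally connected \cite[Section 4]{Nek}.

\begin{definition}[{\cite[Section 5]{Nek}}]
A \emph{splitting} of $(X,\varphi)$ is a covering map $p:S\times U\to X$ which respects the local product structures. It is required to map each $S\times\{x\}$ homeomorphically onto a stable set and each $\{s\}\times U$ homeomorphically onto an unstable set.
\end{definition}

For an Anosov diffeomorphism with global product structure, the universal cover is a splitting. By \cite[Section 5]{Nek}, a splitting is a Galois covering and $\varphi$ lifts to a homeomorphism $\Phi$. Let $G$ be the deck group and let $\Gamma=\langle G,\Phi\rangle\cong G\rtimes\Z$. Since $\Gamma$ permutes the stable leaves and permutes the unstable leaves, it acts on $S$ and on $U$, and its action on $S\times U$ is diagonal.

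\begin{thm}[{\cite[Theorem 1.2]{Nek}}]\label{thm:nek}
If $(X,\varphi)$ has a splitting with virtually nilpotent deck group, then it is algebraic.
\end{thm}

\begin{definition}\label{def:flag}
A splitting has a \emph{complete flag} if $U$ is a $k$-manifold with $\Gamma$-invariant topological foliations $\FF_0,\dots,\FF_k$ which have common charts. By this we mean that each point has a neighbourhood with coordinates $(z_1,\dots,z_k)\in\R^k$ in which the plaques of $\FF_i$ are the level sets of $(z_{i+1},\dots,z_k)$.
\end{definition}

The foliations with leaves $S\times\Lambda$, for $\Lambda$ a leaf of $\FF_i$, descend to a chain of $\varphi$-invariant foliations of $X$. This is the description used in the introduction.

\subsection{Split systems}\label{sec:split}

The induction is easier to run on the following structure.

\begin{definition}
A \emph{split system} $(S,U,\Gamma)$ consists of the following data:
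\begin{itemize}
\item connected, locally connected, locally compact metrizable spaces $S$ and $U$;
\item a group $\Gamma$ acting on both by homeomorphisms;
\item a homomorphism $\kappa$ from $\Gamma$ onto $\lambda^{\Z}$, where $\lambda>1$, whose kernel is denoted by $G$;
\item compatible metrics $d_s$ on $U$ for $s\in S$, and $d^x$ on $S$ for $x\in U$, jointly continuous in all three variables.
\end{itemize}
We fix $\Phi\in\Gamma$ with $\kappa(\Phi)=\lambda$ and write $B_s(x,r)$ for closed $d_s$-balls. The axioms are:
\begin{itemize}
\item[A1] $d_{\gamma s}(\gamma x,\gamma y)=\kappa(\gamma)d_s(x,y)$ and $d^{\gamma x}(\gamma s,\gamma s')=\kappa(\gamma)^{-1}d^x(s,s')$.
\item[A2] If $(s,x)$ ranges over a compact set and $r$ is fixed, then the balls $B_s(x,r)$ stay in a compact subset of $U$. The same holds for the $d^x$-balls in $S$.
\item[A3] $G$ acts freely, properly and cocompactly on $S\times U$, and $\Phi$ induces an expansive homeomorphism $\varphi$ of the quotient.
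\end{itemize}
\end{definition}

The system is \emph{trivial} if $U$ is a point. Interchanging $S$ and $U$ and inverting $\kappa$ gives the \emph{reversed} system. A \emph{subsystem} is a split system $(S',U',\Gamma')$ with $S'\subseteq S$ and $U'\subseteq U$ closed, $\Gamma'\le\Gamma$, and the restricted metrics and homomorphism. A \emph{finite cover} is a subsystem $(S,U,\Gamma')$ with $\Gamma'$ of finite index.

\begin{lemma}
A splitting of $(X,\varphi)$ defines a split system.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.3]{Art}, there are a compatible metric $d$ on $X$ and constants $\xi>0$, $\lambda>1$ such that
\[
\max\{d(\varphi a,\varphi b),d(\varphi^{-1}a,\varphi^{-1}b)\}=\lambda d(a,b)\quad\text{whenever } d(a,b)\le\xi .
\]
It follows that $\varphi^{-1}$ divides distances by $\lambda$ on small local unstable sets. Hence
\[
d_s(x,y)=\lim_{n\to\infty}\lambda^n d\big(\varphi^{-n}p(s,x),\varphi^{-n}p(s,y)\big)
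\]
is the limit of an eventually constant sequence. The limit is reached once $\Phi^{-n}(s,x)$ and $\Phi^{-n}(s,y)$ lie in a small lifted product chart. The same $n$ then works for all nearby triples, which gives joint continuity. Small $d_s$-balls are lifts of subsets of local unstable sets, so A2 holds for small $r$. It follows for all $r$ from A1. The metrics $d^x$ are defined in the same way, and A3 is clear.
\end{proof}

Fix a split system and a compact set $K\subseteq S\times U$ which meets every $G$-orbit. By A2 and A3, the triples $(s,x,y)$ with $d_s(x,y)\le r$ form a set which is compact modulo $G$. The phrase \emph{by compactness} refers to this fact. The phrase \emph{by rescaling} refers to applying a power of $\Phi$. A triple is \emph{normalized} if $1\le d_s(x,y)\le\lambda$, and every triple with $x\ne y$ can be normalized by rescaling.

\begin{lemma}\label{lem:basic}
In a split system the following hold.
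\begin{enumerate}
\item $G$ is finitely generated, and every $G$-orbit in $U$ is dense.
\item Every compact subset of $U$ has a $\Gamma$-translate inside any given nonempty open set.
\item Any two of the metrics $d_s$ are bi-Lipschitz equivalent on compact subsets of $U$.
\item There is $N_0$ such that every $d_s$-ball of radius $\lambda^{j+1}$, $j\in\Z$, is covered by $N_0$ balls of radius $\lambda^j$.
\item There is $C_0$ such that, if $d_s(x,y)\le1$, then $x$ and $y$ lie in a continuum inside $B_s(x,C_0)$.
\item If $U$ is a point, then $G$ is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $G$ acts properly and cocompactly on a connected space, so it is finitely generated. Let $K_S$ and $K_U$ be the projections of $K$. Let $c$ bound $d_s(x,y)$ for $s\in K_S$ and $x,y\in K_U$. Every orbit $Gy$ meets $K_U$. So $d_s(x,Gy)\le c$ for $(s,x)\in K$, and hence for all $s,x,y$. Rescaling gives $d_s(x,Gy)=0$.

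(2) Let $Z$ be compact, with $z\in Z$ and $s\in S$. Choose $g_n\in G$ with $g_n\Phi^{-n}(s,z)\in K$. Along a subsequence, the sets $g_n\Phi^{-n}Z$ shrink to a point. Now apply (1) to that point.

(3) Suppose $d_s(x,y)\,d^x(s,s')\le r$. After normalizing $(s,x,y)$, the quadruple $(s,s',x,y)$ lies in a set which is compact modulo $G$. Hence $d_{s'}(x,y)\le C(r)d_s(x,y)$. For fixed $s,s'$, the product above is bounded on compact sets.

(4) and (5) follow by compactness and rescaling. For (5), note that every compact subset of $U$ lies in a continuum.

(6) Let $U=\{x\}$. By A3, the numbers $d^x(s,gs)$ with $g\neq1$ have a positive lower bound. By A1, this set of numbers is invariant under multiplication by $\lambda^{-1}$. So it is empty.
\end{proof}

\subsection{Congruences}

\begin{definition}
A \emph{congruence} is a closed $\Gamma$-invariant equivalence relation $E$ on $U$. The class of $x$ is written $E(x)$. The congruence is \emph{open} if the quotient map is open. Equivalently, whenever $x_j\to x$ and $y\in E(x)$, there are $y_j\in E(x_j)$ with $y_j\to y$.
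\end{definition}

The quotient by an open congruence is locally compact and Hausdorff. The converse also holds.

\begin{lemma}\label{lem:baire}
Suppose $\Gamma$ acts by homeomorphisms on a locally compact Hausdorff space $Y$, and $\pi:U\to Y$ is continuous, equivariant and onto. Then $\pi$ is open.
\end{lemma}

\begin{proof}
By Baire's theorem, the image of some compact set contains a nonempty open set $O$. By Lemma \ref{lem:basic}(1), the $G$-translates of $\pi^{-1}(O)$ cover $U$. Finitely many of them cover $K_U$. So there is $r$ such that $\pi(B_s(x,r))$ is a neighbourhood of $\pi(x)$ for all $(s,x)\in K$, and hence for all $(s,x)$. By rescaling, the same holds with arbitrarily small $r$.
\end{proof}

Let $F$ be a $\Gamma$-invariant equivalence relation on $U$, not necessarily closed. An \emph{$F$-chain} from $x$ to $y$ is a sequence $x=x_0,y_0,x_1,y_1,\dots,x_m,y_m=y$ with $(y_{i-1},x_i)\in F$. The pairs $(y_{i-1},x_i)$ are its \emph{links}, and the pairs $(x_i,y_i)$ are its \emph{gaps}. Put
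\[
\sigma^F_s(x,y)=\inf\sum_i d_s(x_i,y_i),
\]
where the infimum is over all $F$-chains from $x$ to $y$. This is the largest pseudometric which is at most $d_s$ and vanishes on $F$. It is upper semicontinuous in $(s,x,y)$, and it transforms under $\Gamma$ as $d_s$ does.

We call $F$ \emph{Lipschitz} if $\sigma_s^F$ is nonzero for some $s$. Equivalently, some nonconstant $d_s$-Lipschitz function is constant on the classes of $F$. In that case
\begin{equation}\label{eq:null}
\{(x,y)\mid \sigma^F_s(x,y)=0\text{ for all }s\}
\end{equation}
is a Lipschitz congruence containing $F$.

\begin{lemma}\label{lem:zorn}
Every Lipschitz congruence is contained in a maximal one. In particular, a nontrivial split system has a maximal Lipschitz congruence.
\end{lemma}

\begin{proof}
Let $T(F)$ be the set of normalized triples with $\sigma_s^F(x,y)\ge 1/2$. It is closed and $G$-invariant. If it is empty, rescaling gives $2\sigma^F_s\le d_s$. Then $2\sigma_s^F\le\sigma_s^F$, so $F$ is not Lipschitz.

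Given a totally ordered family of Lipschitz congruences $E_i$, the sets $T(E_i)$ are therefore nonempty and nested. By compactness they have a common point. Since chains are finite, that point lies in $T(\bigcup E_i)$. So the union is Lipschitz, and \eqref{eq:null} gives an upper bound for the family. Now apply Zorn's lemma. If $U$ is not a point, the diagonal is Lipschitz.
\end{proof}

\section{Open congruences}\label{sec:open}

\subsection{Two extremal leaves}

Let $E\ne U\times U$ be an open congruence, and put
\[
\delta(s,x,y)=d_s\big(x,E(y)\big).
\]
This function is lower semicontinuous because $E$ is closed and A2 holds. It is upper semicontinuous because $E$ is open. It vanishes exactly when $(x,y)\in E$.

\begin{prop}\label{prop:bounded}
There is a pair $(x,y)\notin E$ such that $\delta(s,x,y)\le1$ for every $s\in S$.
\end{prop}

\begin{proof}
Fix $(x_0,y_0)\notin E$ and write $\delta(s)=\delta(s,x_0,y_0)$. We claim that for each $m\ge1$ there is $s_m\in S$ such that
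\begin{equation}\label{eq:select}
\delta(s)\le2\delta(s_m)\quad\text{whenever}\quad d^{x_0}(s_m,s)\le m/\delta(s_m).
\end{equation}
Otherwise we could move repeatedly from a point $s$ to a point within distance $m/\delta(s)$ at which $\delta$ has more than doubled. The distances moved are summable, so the points converge in $S$. But $\delta$ tends to infinity along them, which contradicts continuity.

Choose $y_m\in E(y_0)$ with $d_{s_m}(x_0,y_m)=\delta(s_m)$. Choose $\gamma_m\in\Gamma$ such that $\gamma_m(s_m,x_0)\in K$ and
\[
1/(2\lambda)\le\kappa(\gamma_m)\delta(s_m)\le 1/2 .
\]
Along a subsequence, $\gamma_m(s_m,x_0,y_m)$ converges to a triple $(s_*,x,y)$. We have $\delta(s_*,x,y)\ge1/(2\lambda)$, so $(x,y)\notin E$.

By A1 and \eqref{eq:select}, we have $\delta(s,\gamma_mx_0,\gamma_my_m)\le1$ whenever $d^{\gamma_mx_0}(\gamma_ms_m,s)\le2m$. Each fixed $s$ satisfies this condition for large $m$. Now pass to the limit.
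\end{proof}

\begin{prop}\label{prop:apart}
There are $s_0\in S$ and $x_1,x_2\in U$ such that $d_{s_0}(x,y)\ge1$ for all $x\in E(x_1)$ and $y\in E(x_2)$.
\end{prop}

\begin{proof}
Fix $s$ and distinct classes $F_1,F_2$. For $x\in F_1$ put $D(x)=d_s(x,F_2)>0$. For each $m$ there is $a_m\in F_1$ such that $D\ge D(a_m)/2$ on $F_1\cap B_s(a_m,mD(a_m))$. Otherwise the iteration used above would converge to a point of $F_1$ at which $D=0$.

Let $b_m\in F_2$ be a nearest point to $a_m$. Choose $\gamma_m$ with $\gamma_m(s,a_m)\in K$ and $2\le\kappa(\gamma_m)D(a_m)\le2\lambda$. Let $(s_0,x_1,x_2)$ be a limit point of $\gamma_m(s,a_m,b_m)$. Since $E$ is open, any $x\in E(x_1)$ is a limit of points $a_m'\in\gamma_mF_1$. These satisfy $\delta(\gamma_ms,a'_m,\gamma_mb_m)\ge1$ for large $m$. Hence $\delta(s_0,x,x_2)\ge1$.
\end{proof}

\subsection{One-dimensional quotients}

We say that a group is \emph{virtually indicable} if some subgroup of finite index maps onto $\Z$.

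\begin{thm}\label{thm:line}
Suppose $\Gamma$ acts by homeomorphisms on a nondegenerate interval $I$, and $\pi:U\to I$ is continuous, equivariant and onto. Then $G$ is virtually indicable.
\end{thm}

\begin{proof}
The $G$-orbits in $I$ are dense, so $I$ has no endpoints. By Lemma \ref{lem:baire}, the fibres of $\pi$ are the classes of an open congruence. Take $x,y$ as in Proposition \ref{prop:bounded}, and let $J$ be the closed interval between $\pi(x)$ and $\pi(y)$. By Lemma \ref{lem:basic}(5), we have $J\subseteq\pi(B_s(x,C_0))$ for every $s$.

Take $s_0,x_1,x_2$ as in Proposition \ref{prop:apart}, and let $Q$ be the closed interval between $\pi(x_1)$ and $\pi(x_2)$. Given $\gamma\in\Gamma$, apply the inclusion above with $s=\gamma^{-1}s_0$. This gives $\gamma J\subseteq\pi(B_{s_0}(\gamma x,C_0\kappa(\gamma)))$. Therefore
\begin{equation}\label{eq:nocover}
Q\subseteq\gamma J\quad\Longrightarrow\quad 2C_0\kappa(\gamma)\ge1 .
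\end{equation}

Let $G^+\le G$ be the subgroup which preserves the orientation of $I$. Suppose some $g\in G^+$ acts nontrivially and has a fixed point. After replacing $g$ by $g^{-1}$ if necessary, there is an open interval $O$ on which $g^n$ converges locally uniformly to a point $a\in I$. By Lemma \ref{lem:basic}(2), there is $\gamma'\in\Gamma$ with $\gamma'Q\subseteq O$. Since the $G$-orbit of $a$ is dense, there is $\gamma\in\Gamma$ with $a$ in the interior of $\gamma J$ and with $\kappa(\gamma)$ as small as we please. For large $n$ we have $g^n\gamma'Q\subseteq\gamma J$. So \eqref{eq:nocover} gives $2C_0\kappa(\gamma)\ge\kappa(\gamma')$, which is a contradiction.

Thus the image of $G^+$ acts freely on $I$. By H\"older's theorem \cite{Ghy}, it is isomorphic to a subgroup of $\R$. It is finitely generated, and it is nontrivial because orbits are dense. So it maps onto $\Z$.
\end{proof}

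\subsection{Maximal Lipschitz congruences}

\begin{thm}\label{thm:metric}
Suppose a split system has an open maximal Lipschitz congruence $E$. Then there is a nonzero continuous pseudometric $\rho$ on $U$ with $\rho(\gamma x,\gamma y)=\kappa(\gamma)\rho(x,y)$ for all $\gamma\in\Gamma$.
\end{thm}

\begin{proof}
Put
\[
\rho(x,y)=\sup_{s\in S}\sigma_s^E(x,y)\in[0,\infty].
\]
This satisfies the triangle inequality and transforms as required. It is nonzero because $E$ is Lipschitz. It remains to show that $\rho$ is bounded by a multiple of $d_s$.

Let $F=\{\rho<\infty\}$, which is a $\Gamma$-invariant equivalence relation containing $E$. We have $\sigma^E_s(x,y)\le\delta(s,x,y)$, so Proposition \ref{prop:bounded} shows that $F\neq E$. By \eqref{eq:null} and the maximality of $E$, the relation $F$ is not Lipschitz.

Every normalized triple therefore has an $F$-chain whose gaps have total $d_s$-length less than $1/2$. The same links serve for all nearby triples. By compactness and rescaling, there is $C$ with the following property. Any triple $(s,x,y)$, with $r=d_s(x,y)$, has an $F$-chain such that
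\begin{itemize}
\item the gaps have total $d_s$-length at most $r/2$;
\item the links have total $\rho$-length at most $Cr$;
\item all points of the chain lie in $B_s(x,Cr)$.
\end{itemize}
Replace each gap by such a chain, and repeat. After $n$ rounds the gaps have total length at most $2^{-n}r$. The links have total $\rho$-length at most $2Cr$, and all points lie in the compact set $B_s(x,2Cr)$.

Now fix $s'\in S$. By Lemma \ref{lem:basic}(3), we have $d_{s'}\le C'd_s$ on that compact set, for some $C'$. Hence
\[
\sigma^E_{s'}(x,y)\le2Cr+C'2^{-n}r .
\]
Letting $n\to\infty$ removes the dependence on $s'$, and gives $\rho\le2Cd_s$.
\end{proof}

\section{Invariant pseudometrics and linear representations}\label{sec:lie}

\subsection{Invariant pseudometrics}

\begin{prop}\label{prop:lie}
Let $\rho$ be a continuous $G$-invariant pseudometric on $U$. Suppose that
\[
a\rho(x,y)\le\rho(\Phi^{-1}x,\Phi^{-1}y)\le b\rho(x,y)
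\]
for constants $0<a\le b<1$. Let $Y$ be the completion of the associated metric space, and let $L$ be the closure of the image of $G$ in the isometry group of $Y$. Then $Y$ is a proper metric space, and $L$ is a Lie group with finitely many components. Moreover, $L$ is normalized by $\Phi$ and its identity component $L^\circ$ is transitive on $Y$.
\end{prop}

\begin{proof}
We first show that $\rho$-balls are totally bounded. Fix $0<\ep<r$ and choose $k$ with $b^k\le\ep/(16r)$. Suppose some ball of radius $r$ contains $N$ points at mutual distance at least $\ep$. Since orbits are dense, compactness gives $R$ with the following property. For every $(s,x)$, the ball $B_s(x,R)$ contains $N$ points which are within $\rho$-distance $2r$ of $x$ and at mutual $\rho$-distance at least $\ep$.

Fix $s$ and write $\rho_j(x,y)=\rho(\Phi^{jk}x,\Phi^{jk}y)$. Starting from one point, we build a tree. By rescaling, a point $z$ of generation $j$ can be given $N$ children in $B_s(z,R\lambda^{-jk})$. These are within $\rho_j$-distance $2r$ of $z$ and at mutual $\rho_j$-distance at least $\ep$. Every descendant of a child is within $\rho_j$-distance
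\[
\sum_{l\ge1}2rb^{lk}\le\ep/4
\]
of that child. So two points whose lines of descent separate after generation $j$ are at $\rho_j$-distance at least $\ep/2$.

By compactness, there is $c>0$ such that $d_{s'}(x,y)\le c$ implies $\rho(x,y)<\ep/2$, for every $s'$. Hence generation $n$ consists of $N^n$ points in a fixed $d_s$-ball, at mutual $d_s$-distance at least $c\lambda^{-nk}$. Lemma \ref{lem:basic}(4) gives $N\le N_0^k$. Thus $Y$ is proper.

It follows that $L$ is locally compact and acts properly. Its orbits are closed and dense, so it is transitive, with compact stabilizers. The space $Y$ is connected, so $L^\circ$ is transitive and $L/L^\circ$ is compact. Such a group has a largest compact normal subgroup $W$, and $L/W$ is a Lie group \cite{MZ}.

The map $\Phi$ induces a bi-Lipschitz homeomorphism of $Y$ which normalizes $L$, and hence normalizes $W$. All $W$-orbits have the same finite diameter, since $W$ is normal and $L$ is transitive. The map $\Phi^{-1}$ permutes these orbits and multiplies their diameters by at most $b$. So they are points, and $W$ is trivial.
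\end{proof}

\subsection{Representations}

The next two lemmas again compare a stable leaf with an unstable leaf. Choose a relatively compact set $D\subseteq S\times U$ containing exactly one point of each $G$-orbit. For $q\in S\times U$, let $g_q\in G$ be the element with $q\in g_qD$. Suppose $q$ and $q'$ lie on a common stable leaf at distance at most one, or lie in a common translate of a fixed compact neighbourhood of $\overline D$. Then $g_q^{-1}g_{q'}$ belongs to a fixed finite set.

\begin{lemma}\label{lem:linear}
If $\varrho:\Gamma\to GL_N(\C)$ is a homomorphism, then $\varrho(G)$ is virtually nilpotent.
\end{lemma}

\begin{proof}
First let $\varrho$ be a representation of $\Gamma$ over a local field, whose restriction to $G$ is irreducible. We show that $\varrho(G)$ is bounded. Let $|\cdot|$ be the maximum norm, and put $\|v\|_q=|\varrho(g_q)^{-1}v|$. These norms are $G$-equivariant. They are uniformly comparable at nearby points, in the sense just described. We use the same notation for the dual norms.

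Let $T=\varrho(\Phi)$. The norm of $T^n$, as a map from $\|\cdot\|_q$ to $\|\cdot\|_{\Phi^nq}$, is a $G$-invariant function of $q$ with finitely many values. Let it attain its maximum $M_n$ at $q_n\in D$. Choose a covector $\zeta_n$ of norm one at $\Phi^nq_n$ such that $\xi_n=\zeta_n\circ T^n$ has norm $M_n$ at $q_n$.

Suppose $q$ is on the stable leaf of $q_n$, within distance $\lambda^n$. Then $\Phi^nq$ is within distance one of $\Phi^nq_n$. So $\|\xi_n\|_q\le cM_n$, with $c$ independent of $n$ and $q$. Normalizing $\xi_n$ and passing to a limit gives a covector $\xi\neq0$, a point $x\in U$ and a constant $C$ with
\[
\|\xi\|_{(s,x)}\le C\quad\text{for all }s\in S .
\]
Apply this to the dual representation of the reversed system. After enlarging $C$, we obtain a vector $v\ne0$ and a point $s_0\in S$ with $\|v\|_{(s_0,y)}\le C$ for all $y\in U$. Evaluating the norms at $(gs_0,x)$ gives
\[
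|\xi(\varrho(g)v)|\le\|\xi\|_{(gs_0,x)}\,\|v\|_{(s_0,g^{-1}x)}\le C^2\quad\text{for all }g\in G .
\]
By irreducibility, all matrix coefficients are bounded on $G$.

Now let $\varrho$ be as in the statement, and let $\varrho_0$ be a composition factor of $\varrho|_G$. Conjugation by $\Phi$ permutes the isomorphism classes of these factors. So $\varrho_0$ extends to $\langle G,\Phi^m\rangle$ for some $m\ge1$. The matrix entries of the extension lie in a finitely generated field, and $\varrho_0$ is absolutely irreducible.

Suppose an eigenvalue of some $\varrho_0(g)$ is not a root of unity. By \cite[Lemma 4.1]{Tit}, the field generated by the entries and this eigenvalue embeds in a local field in which the eigenvalue does not have absolute value one. This contradicts the first part of the proof. So all eigenvalues are roots of unity. Since $\varrho_0(G)$ is bounded over $\C$, each of its elements has finite order. By Schur's theorem on finitely generated linear torsion groups, $\varrho_0(G)$ is finite. Hence a subgroup of finite index in $\varrho(G)$ is unipotent.
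\end{proof}

The next lemma should be compared with Hirsch's results on roots of unity \cite{Hir}.

\begin{lemma}\label{lem:hyp}
The action of $\Phi$ on $\operatorname{Hom}(G,\C)$ has no eigenvalue of modulus one.
\end{lemma}

\begin{proof}
Suppose $\chi(\Phi g\Phi^{-1})=\omega\chi(g)$ with $|\omega|=1$, and put $\theta(q)=\chi(g_q)$. The function $\theta(q)-\omega^{-n}\theta(\Phi^nq)$ is $G$-invariant and takes finitely many values. Let its real part attain its maximum at $q_n\in D$, so that $\theta(q_n)=0$.

Suppose $q$ is on the stable leaf of $q_n$, within distance $\lambda^n$. Then $|\theta(\Phi^nq)-\theta(\Phi^nq_n)|\le c$, and so $\re\theta(q)\le c$. In the limit we obtain $x$ and $C$ with $\re\theta\le C$ on $S\times\{x\}$. The reversed system, with $-\chi$ in place of $\chi$, gives $s_0$ with $\re\theta\ge-C$ on $\{s_0\}\times U$.

Since $\theta(gs_0,x)=\chi(g)+\theta(s_0,g^{-1}x)$, we get $\re\chi(g)\le2C$ for all $g$. Thus $\re\chi=0$. The same argument applies to $i\chi$, so $\chi=0$.
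\end{proof}

\begin{cor}\label{cor:indicable}
If a split system has an open maximal Lipschitz congruence, then $G$ is virtually indicable.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:lie} to the pseudometric from Theorem \ref{thm:metric}. Since $Y$ is not a point, $L^\circ$ is a nontrivial connected Lie group. Let $G^\circ$ be the intersection of $L^\circ$ with the image of $G$. It has finite index in that image and is dense in $L^\circ$. So it is finitely generated and infinite.

The group $\Gamma$ acts on the Lie algebra of $L$. By Lemma \ref{lem:linear}, the adjoint image of $G^\circ$ is virtually nilpotent. The kernel of the adjoint representation of $L^\circ$ is central, so $G^\circ$ is virtually nilpotent. An infinite, finitely generated, virtually nilpotent group is virtually indicable.
\end{proof}

\section{Maps onto tori}\label{sec:fibre}

In this section we suppose that the torsion-free abelianization of $G$ is $\Z^k$, with $k\ge1$. We write $g\mapsto[g]$ for the quotient map and $H$ for its kernel. By Lemma \ref{lem:hyp}, conjugation by $\Phi$ induces a hyperbolic matrix $A\in GL_k(\Z)$. Write $\R^k=V^s\oplus V^u$ for its splitting. Both summands are nonzero, because $|\det A|=1$.

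We recall the construction of Franks \cite{Fra}. A partition of unity gives a continuous map $h_0:S\times U\to\R^k$ with $h_0(gq)=h_0(q)+[g]$. The function $h_0\circ\Phi-Ah_0$ is $G$-invariant and therefore bounded. Since $A$ is hyperbolic, two geometric series give a bounded $G$-invariant correction of $h_0$ to a continuous map $h$ with
\[
h(gq)=h(q)+[g]\quad\text{and}\quad h\circ\Phi=Ah .
\]
The vectors $A^n(h(s,x)-h(s',x))$ stay bounded as $n\to\infty$. So the $V^u$-component of $h$ depends only on $x$, and we call it $f:U\to V^u$. In the same way, the $V^s$-component is a map $f^s:S\to V^s$. Fix a Euclidean norm on $V^u$ with $\|A^{-1}\|<1$, and let $\Omega$ be its closed unit ball.

\begin{lemma}\label{lem:onto}
There is $R$ such that
\begin{equation}\label{eq:onto}
f\big(B_s(x,R\lambda^{-n})\big)\supseteq f(x)+A^{-n}\Omega
\end{equation}
for all $(s,x)$ and all $n\in\Z$. In particular, $f$ is open and onto. Moreover, $\lambda^n\|A^{-n}|_{V^u}\|$ is bounded for $n\ge0$.
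\end{lemma}

\begin{proof}
The closure of the projection of $\Z^k$ to $V^u$ is a subgroup which spans $V^u$ and is invariant under the contraction $A^{-1}$. So it equals $V^u$, and $f(U)$ is dense.

By compactness there is $R_0$ with the following property. For every $(s,x)$ and $v\in\Omega$, some $y\in B_s(x,R_0)$ satisfies $f(y)-f(x)-v\in A^{-1}\Omega$. By rescaling, an error in $A^{-j}\Omega$ can be reduced to an error in $A^{-j-1}\Omega$ by moving a distance at most $R_0\lambda^{-j}$. Iterating proves \eqref{eq:onto} with $R=R_0/(1-\lambda^{-1})$.

Applying \eqref{eq:onto} $\lfloor\lambda^n\rfloor$ times shows that the bounded set $f(B_s(x,R))$ contains $f(x)+\lfloor\lambda^n\rfloor A^{-n}\Omega$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:conn}
The fibres of $f$ are connected and locally connected.
\end{lemma}

\begin{proof}
Let $\rho(x,y)$ be the infimum of $\diam f(Z)$ over all continua $Z$ containing $x$ and $y$. This is a $G$-invariant pseudometric, and it is continuous because $U$ is locally connected. Proposition \ref{prop:lie} applies to it.

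The map $f$ induces a $1$-Lipschitz surjection $\bar f:Y\to V^u$. By continuity, $\bar f(\ell y)-\bar f(y)$ is independent of $y$ for each $\ell\in L$. So $\bar f$ is equivariant for a continuous homomorphism $L\to V^u$. As $L^\circ$ is transitive, $\bar f$ is a fibre bundle. Its base is contractible and its total space is connected, so its fibres are connected.

Two points in one fibre of $\bar f$ are therefore joined in that fibre by a chain with steps less than $\ep$. Approximate the points of the chain within $\ep$ by points of $U$. Join consecutive ones by continua whose $f$-images have diameter less than $3\ep$. The union of these continua has an $f$-image of diameter at most $8\ep$. So the two points are at distance at most $10\ep$. We conclude that
\begin{equation}\label{eq:mono}
f(x)=f(y)\quad\Longrightarrow\quad\rho(x,y)=0 .
\end{equation}

By \eqref{eq:onto}, there is $\eta>0$ such that $|f(z)-v|<\eta$ implies $d_s(z,f^{-1}(v))\le1/8$, for every $s$. Let $(s,x,y)$ be a normalized triple with $f(x)=f(y)$. By \eqref{eq:mono}, there is a sequence $x=z_0,\dots,z_m=y$ with
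\[
d_s(z_i,z_{i+1})<1/4\quad\text{and}\quad|f(z_i)-f(x)|<\eta .
\]
The same intermediate points serve for all nearby triples. So by compactness we may assume $m\le m_0$, for a constant $m_0$. Moving each $z_i$ into the fibre gives a chain in the fibre with steps at most $1/2$.

By rescaling, any two points $x,y$ of a fibre are joined in it by at most $m_0$ steps, each of length at most $d_s(x,y)/2$. Repeated subdivision converges to a path from $x$ to $y$ in the fibre. This path stays in $B_s(x,m_0d_s(x,y))$.
\end{proof}

By passing to the reversed system, we see that $f^s$ is also onto, with connected and locally connected fibres. Define the \emph{normalized entropy} of a split system to be $h_{\mathrm{top}}(\varphi)/\log\lambda$. It is finite by expansiveness, and it is unchanged in finite covers.

\begin{prop}\label{prop:fibre}
There is a subsystem $(S',U',\Gamma')$ with $\Gamma'\cap G=H$ whose normalized entropy is smaller by at least $1/2$.
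\end{prop}

\begin{proof}
The map $h$ induces a factor map from $(S\times U)/G$ onto the torus $\R^k/\Z^k$. Let $\tau$ be a fixed point of $A^n$ on the torus, and let $w\in\R^k$ be a lift of $\tau$. Then $h^{-1}(w)=S'\times U'$, where $S'$ is a fibre of $f^s$ and $U'$ is a fibre of $f$.

Choose $g\in G$ with $A^nw+[g]=w$, and put $\Gamma'=\langle H,g\Phi^n\rangle$. The quotient $(S'\times U')/H$ is the compact fibre $X_\tau$ over $\tau$, and $g\Phi^n$ induces $\varphi^n$ on it. By Lemma \ref{lem:conn}, $(S',U',\Gamma')$ is a subsystem, with $\lambda^n$ in place of $\lambda$.

It remains to choose $\tau$. Let $\mathcal U$ be a finite open cover which is a generator for $\varphi$. We take it so fine that the images of its members in the torus have diameter less than an expansive constant for $A$. Let $N_n$ be the least size of a subcover of $\mathcal U_n=\bigvee_{j=0}^{n-1}\varphi^{-j}\mathcal U$.

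Each member of $\mathcal U_n$ meets at most one of the $|\det(A^n-1)|$ fibres $X_\tau$. So one of these fibres is covered by at most $N_n/|\det(A^n-1)|$ members. Since $\mathcal U_n$ is a generator for $\varphi^n$, this fibre satisfies
\[
\tfrac1n h_{\mathrm{top}}(\varphi^n|_{X_\tau})\le\tfrac1n\log N_n-\tfrac1n\log|\det(A^n-1)| .
\]
The right side tends to $h_{\mathrm{top}}(\varphi)-h_{\mathrm{top}}(A)$. By Lemma \ref{lem:onto}, every eigenvalue of $A$ on $V^u$ has modulus at least $\lambda$. Hence $h_{\mathrm{top}}(A)\ge\log\lambda$, and any large $n$ will do.
\end{proof}

We also record a converse to Corollary \ref{cor:indicable}.

\begin{prop}\label{prop:converse}
Under the assumption of this section, there is an open maximal Lipschitz congruence.
\end{prop}

\begin{proof}
By compactness, rescaling and the last assertion of Lemma \ref{lem:onto}, we have $|f(x)-f(y)|\le Cd_s(x,y)$ whenever $d_s(x,y)\le1$. So $\min\{1,|f|\}$ is a nonconstant $d_s$-Lipschitz function. The fibres of $f$ thus form a Lipschitz congruence.

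By Lemma \ref{lem:zorn}, this congruence lies in a maximal one, $E$. Since $f$ is open and onto, $E$ descends to a closed equivalence relation on $V^u$. That relation is invariant under a dense group of translations, and hence under all translations. Its classes are therefore the cosets of a closed subgroup, so $E$ is open.
\end{proof}

\section{Classification}\label{sec:class}

\subsection{The inductive step}

\begin{thm}\label{thm:reduce}
Suppose $(X,\varphi)$ has a splitting and is not algebraic. Then the associated split system has a nontrivial subsystem $(S',U',\Gamma')$ for which $\Gamma'\cap G$ is not virtually indicable.
\end{thm}

\begin{proof}
Suppose $G$ is virtually indicable. Being finitely generated, it has a characteristic subgroup $G_1$ of finite index which maps onto $\Z$. Pass to the finite cover $(S,U,\langle G_1,\Phi\rangle)$, and then to the subsystem given by Proposition \ref{prop:fibre}. This lowers the normalized entropy by at least $1/2$.

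After finitely many repetitions we reach a subsystem whose group $G'=\Gamma'\cap G$ is not virtually indicable. By construction, $G'$ is joined to $G$ by a subnormal series whose quotients are finite or finitely generated abelian.

Suppose this subsystem is trivial. Then $G'$ is trivial by Lemma \ref{lem:basic}(6), so $G$ and $\Gamma$ are virtually polycyclic. By the Auslander--Swan theorem \cite[Chapter 5]{Seg}, $\Gamma$ has a faithful linear representation. Lemma \ref{lem:linear} shows that $G$ is virtually nilpotent. Then $(X,\varphi)$ is algebraic by Theorem \ref{thm:nek}, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By Lemma \ref{lem:baire}, a congruence has a locally compact Hausdorff quotient exactly when it is open.

If (2) holds, then Corollary \ref{cor:indicable} shows that the group of every nontrivial subsystem is virtually indicable. Theorem \ref{thm:reduce} then gives (1).

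If (1) holds, then $G$ is a quotient of the fundamental group of an infra-nilmanifold, and so is virtually nilpotent. The group of a nontrivial subsystem is infinite by Lemma \ref{lem:basic}(1). It is therefore virtually indicable. Proposition \ref{prop:converse}, applied to a suitable finite cover, gives (2).
\end{proof}

\subsection{Flags}

\begin{lemma}\label{lem:leafspace}
Suppose a splitting has a complete flag. Let $\Lambda$ be a leaf of $\FF_i$, with $i\ge1$. Then the space of leaves of $\FF_{i-1}$ in $\Lambda$ is an open interval.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(2) and the invariance of the flag, every compact subset of $U$ lies in a chart of the kind in Definition \ref{def:flag}. After shrinking these charts, we obtain an increasing sequence of relatively compact charts $O_1\subseteq O_2\subseteq\cdots$ which exhausts $U$. We may assume that $O_1$ contains a point $x\in\Lambda$.

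Let $P_j$ be the plaque of $\FF_i$ through $x$ in $O_j$. Every path in $\Lambda$ starting at $x$ lies in some $O_j$, and hence in $P_j$. So $\Lambda$ is the increasing union of the plaques $P_j$.

Let $t_j:P_j\to\R$ be the $i$th coordinate of $O_j$. Its fibres are plaques of $\FF_{i-1}$, and they are connected. So $t_{j+1}=\psi_j\circ t_j$ on $P_j$, where $\psi_j$ is continuous and locally injective. A continuous, locally injective function on an interval is strictly monotone. The leaf space is thus an increasing union of open intervals, each embedded as an open subset of the next.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
Suppose $(X,\varphi)$ is not algebraic, and take $(S',U',\Gamma')$ as in Theorem \ref{thm:reduce}. Let $i$ be the least index such that $U'$ lies in a single leaf $\Lambda$ of $\FF_i$. Since $U'$ is not a point, we have $i\ge1$. The group $\Gamma'$ preserves $U'$, and so preserves $\Lambda$.

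The space $U'$ is locally path connected. A path which lies in one chart and in one leaf stays in one plaque. So the inclusion $U'\to\Lambda$ is continuous for the leaf topology. Compose it with the map onto the leaf space in Lemma \ref{lem:leafspace}. By the choice of $i$, the image is a nondegenerate interval, and $\Gamma'$ acts on it by homeomorphisms.

Theorem \ref{thm:line} now shows that $\Gamma'\cap G$ is virtually indicable. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:anosov}]
Let $\WW_0,\dots,\WW_k$ be the given foliations. Their leaves are unions of stable leaves. So their lifts to $S\times U$ have leaves of the form $S\times\Lambda$, and they define nested $\Gamma$-invariant foliations $\FF_i$ of $U$. Identify $U$ with one unstable leaf. Then $\FF_i$ is tangent to $E_1\oplus\cdots\oplus E_i$.

Near a given point, choose smooth coordinates in which this bundle is close to $\R^i\times\{0\}$ for each $i$. The plaque of $\FF_{i-1}$ through a nearby point $y$ meets $\{0\}\times\R^{k-i+1}$ in exactly one point. Let $z_i(y)$ be the $i$th coordinate of that point. By downward induction on $i$, the level sets of $(z_{i+1},\dots,z_k)$ are the plaques of $\FF_i$. By invariance of domain, $(z_1,\dots,z_k)$ restricts to a chart. So the flag is complete, and Theorem \ref{thm:flag} applies.
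\end{proof}

\section{Outlook: Splittings without flags}\label{sec:outlook}

Three questions separate these results from a classification of connected, locally connected Smale spaces.
\begin{enumerate}
\item Is every maximal Lipschitz congruence of a split system open? By Theorem \ref{thm:general}, a positive answer would show that global product structure alone implies algebraicity. Openness enters the proof of Theorem \ref{thm:metric} only through Proposition \ref{prop:bounded}. Without it, a limit of classes may be a proper subset of a class, and the limiting pair may be equivalent.
\item Can the integrability assumption be removed from Corollary \ref{cor:anosov}, perhaps when the sum of line bundles is dominated?
\item Does a complete flag force the existence of a splitting? For $k=1$ it does, by the theorem of Franks and Newhouse \cite{Fra,New} and its extension to Smale spaces \cite{Nek}. Our arguments use the global product throughout, and give no information for larger $k$.
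\end{enumerate}

\end{document}
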